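\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Notation*}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\inv}{^{-1}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Diff}{Diff}

\title{Orbifolds from their diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth orbifold can be recovered from the abstract group
of its diffeomorphisms: every isomorphism between two such groups is
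conjugation by a diffeomorphism. For diffeomorphisms of finite class $C^r$
this is false, for every $r\geq1$ and in every dimension greater than one.
For $r\geq3$ it is true when the invariant polynomials of the structure
groups are generated in degree at most $r+1$, and this bound is sharp.
The proofs rest on the lifting of diffeomorphisms of finite linear quotients.
\end{abstract}

\maketitle

\section{Introduction}

A manifold is encoded in its group of diffeomorphisms.
Following Whittaker's work on homeomorphism groups \cite{Wh},
Filipkiewicz \cite{F} proved that every abstract isomorphism between the
groups of $C^r$ diffeomorphisms of two manifolds, $1\leq r\leq\infty$,
is conjugation by a $C^r$ diffeomorphism.
See \cite{Ba,Ry} for related results.

Less is known for orbifolds. Borzellino and Brunsden \cite{BB} proved
that an isomorphism between the groups of $C^r$ diffeomorphisms of two
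compact orbifolds is conjugation by a homeomorphism of the underlying
spaces. For $r=0$ one cannot expect more, because all cone points on
a surface look alike topologically. For $r\geq1$, their theorem leaves open
whether the group determines the \emph{orbifold}; it does not say, for
instance, whether the group knows the order of a cone point.
To our knowledge this has remained open for every $r\geq1$.
We show that the answer is yes when $r=\infty$ and no when $r$ is finite.

Our starting point is a lemma of Iglesias, Karshon, and Zadka \cite{IKZ}:
a diffeomorphism between finite linear quotients lifts to an equivariant
diffeomorphism, uniquely up to the finite group.
After giving definitions in Section~\ref{sec:orbifolds}, we use their idea
in Section~\ref{sec:lifting} to lift flows. The result is that a flow
on an orbifold that is merely continuous in time comes, in a chart,
from a flow that is jointly differentiable. See Lemma~\ref{flows}.

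Section~\ref{sec:conjugacies} contains the main local argument.
It concerns a homeomorphism of finite linear quotients that conjugates
diffeomorphisms to diffeomorphisms. We show that it respects dilations,
then invariant polynomials, and then the flat structure, so that in suitable
charts it is linear. See Lemma~\ref{main lemma}.

In Section~\ref{sec:space} we recover the underlying space from the group,
and in Section~\ref{sec:main} we prove our main result, Theorem~\ref{main}:
\emph{every isomorphism $\Diff^\infty(X)\to\Diff^\infty(Y)$ is conjugation by
a diffeomorphism of orbifolds.} The orbifolds need not be compact.
The same holds in class $C^r$, for $r\geq3$, if the invariant polynomials of
the structure groups of $X$ are generated in degree at most $r+1$.

This bound cannot be improved. In Section~\ref{sec:cone} we show that, for
finite $r\geq1$, the orbifolds $S^n/\Z_p$ with $p\geq r+2$ all have the same
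group of $C^r$ diffeomorphisms; here $\Z_p$ rotates a plane.
See Theorem~\ref{sharp}. For $r\geq3$ we also classify compact orientable
$2$-orbifolds up to isomorphism of these groups. For example, the spheres
with cone points of orders $(2,3,5)$, $(2,3,6)$, and $(2,3,7)$, which are
spherical, flat, and hyperbolic, have isomorphic groups of $C^3$
diffeomorphisms. As an application of the main theorem, in
Section~\ref{sec:actions} we prove that a finite group action on a closed
simply connected manifold is determined by its centralizer.

Other algebraic objects are known to determine the smooth structure of a
quotient. See Strub \cite{St} and Watts \cite{Wa} for the ring of smooth
functions, and Abe \cite{A} for the Lie algebra of vector fields.
We do not use these results. Orbifold diffeomorphism groups are also studied
as Lie groups, most recently in \cite{RS}, but our isomorphisms are not assumed
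to be continuous. Several of our tools have precedents.
The use of the Bochner--Montgomery theorem is Filipkiewicz's \cite{F}.
Sternberg linearization was applied to orbifold diffeomorphism groups by Abe and
Fukui \cite{AF}. Shifts along the trajectories of a flow are studied in \cite{Ma}.
Holomorphic maps of finite quotients are lifted in \cite{KLM} by pulling back
a flat structure and examining its poles.

\section{Orbifolds and their diffeomorphisms}
\label{sec:orbifolds}

As in \cite{IKZ}, an \emph{orbifold} is a diffeological space that is
diffeomorphic near each point to $\R^n/\Gamma$, for a finite subgroup
$\Gamma\subset O(n)$. It is shown there that this agrees with the classical
definitions. Reflections are allowed. We assume that our orbifolds are
connected, Hausdorff, second countable, and of positive dimension.
Fix $1\leq r\leq\infty$.

\begin{Definition}[Lifts and $C^r$ maps]
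Let finite groups $G$ and $H$ act on manifolds $M$ and $N$, and let $f$ be a map
from an open subset of $M/G$ to $N/H$. A \emph{lift} of $f$ is a map $u$ from an
open subset of $M$ to $N$ such that $[u(v)]=f[v]$, where brackets denote orbits.
The map $f$ is $C^r$ if it has a $C^r$ lift near each point that lies over its domain.
A map of orbifolds is $C^r$ if it is $C^r$ in the local models.
A \emph{$C^r$ diffeomorphism} is a $C^r$ bijection whose inverse is $C^r$.
The $C^r$ diffeomorphisms of an orbifold $X$ form a group, $\Diff^r(X)$.
\end{Definition}

The lifts are not part of the data. When $r=\infty$, these are the
diffeomorphisms in the sense of diffeology.

\begin{Definition}[Charts and depth]
A \emph{chart} at $x\in X$ is a $C^r$ diffeomorphism from $\R^n/\Gamma$ onto an
open subset of $X$ that takes the origin to $x$. The group $\Gamma$ is the
\emph{structure group} at $x$. Write $\R^n=F\oplus V$, where $F$ is the fixed
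space of $\Gamma$ and $V=F^\perp$. The \emph{depth} of $x$ is $\dim V$.
The points of depth zero form an open dense subset $X_\reg$.
\end{Definition}

By Lemma~\ref{lifts} below, the structure group is well defined up to linear
conjugacy and is preserved by diffeomorphisms. A germ of a chart is the germ
of a chart with arbitrarily small image: compose it with a radial
diffeomorphism of $\R^n$ onto a small ball that is the identity near the origin.

\begin{Definition}[Degree]
The \emph{degree} of a finite group $\Gamma\subset O(n)$ is the least $d$ such that
the algebra of $\Gamma$-invariant real polynomials is generated by its elements
of degree at most $d$.
\end{Definition}

By Noether's theorem \cite{N}, the degree is at most $|\Gamma|$.
The rotation group $\Z_p$ of $\C$, for $p\geq2$, has degree $p$: its invariants are
generated by $|z|^2$ and the real and imaginary parts of $z^p$.

\begin{Definition}[Large subgroups]
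Consider a $\Gamma$-equivariant $C^r$ diffeomorphism of $\R^n$ that is isotopic to
the identity through equivariant diffeomorphisms supported in a fixed ball.
Transported by a chart and extended by the identity, it gives an
\emph{elementary} diffeomorphism of $X$. A subgroup of $\Diff^r(X)$ is
\emph{large} if every point has a neighborhood $O$ such that the subgroup
contains the elementary diffeomorphisms of all charts with image in $O$.
\end{Definition}

For example, $\Diff^r(X)$ is large, and so is the subgroup of diffeomorphisms
that are isotopic to the identity. When we work with a large subgroup,
we take our charts so small that it contains their elementary diffeomorphisms.

\begin{Notation*}
We use the same symbol for an invariant function, or an equivariant map,
and for the function or map that it induces on the quotient.
We fix a smooth radial function $\chi$ that equals $1$ near the origin
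and is supported in the unit ball.
\end{Notation*}

The next two lemmas supply elementary diffeomorphisms.

\begin{Lemma}\label{germs}
Let $u$ be the germ at $0$ of a $\Gamma$-equivariant $C^r$ map from $\R^n$ to $\R^n$.
If $u(0)$ and $Du(0)-I$ are sufficiently small, then in any chart $u$ is the germ
of an elementary diffeomorphism.
\end{Lemma}

\begin{proof}
Let $A(v)=u(0)+Du(0)v$, and put
$$ k(v)=v+\chi(v)\,(A(v)-v)+\chi(v/\delta)\,(u(v)-A(v)).$$
This map is equivariant and equals $u$ near $0$. If $A$ is close to the identity
and $\delta$ is small, then $\|Dk-I\|\leq\frac12$ everywhere.
So the straight line from $\id$ to $k$ consists of diffeomorphisms.
\end{proof}

\begin{Lemma}\label{translations}
There is a smooth action $\phi$ of the group $\R^n$ on $\R^n$, supported in the
closed unit ball, such that $\phi_a(w)=w+a$ for $a$ and $w$ near $0$, and such that
$\gamma\phi_a\gamma\inv=\phi_{\gamma a}$ for $\gamma\in O(n)$.
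\end{Lemma}

\begin{proof}
Let $\rho\colon[0,1)\to[0,\infty)$ be a diffeomorphism that equals $s$ near $s=0$
and $e^{1/(1-s)}$ near $s=1$. Pull back the constant vector fields to the open unit
ball by $w\mapsto\rho(|w|)w/|w|$. This multiplies their radial components by
$1/\rho'(s)$ and their tangential components by $s/\rho(s)$, where $s=|w|$.
Both factors are flat at $s=1$. So the pullbacks extend by zero to commuting
smooth vector fields, and these generate $\phi$.
\end{proof}

\section{Lifting diffeomorphisms and flows}
\label{sec:lifting}

The first two lemmas are due to Iglesias, Karshon, and Zadka \cite[Section~3]{IKZ}.
We need them in finite differentiability, so we include proofs.

\begin{Lemma}\label{identity}
Let $\Gamma\subset O(n)$ be finite and let $U\subset\R^n$ be open and connected.
A $C^1$ map $u\colon U\to\R^n$ with $u(v)\in\Gamma v$ for all $v$ is the restriction
of an element of $\Gamma$.
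\end{Lemma}

\begin{proof}
The finitely many closed sets $\{u=\gamma\}$ cover $U$, so the union of their
interiors is dense. Hence the continuous map $Du$ takes its values in $\Gamma$
and is constant. So $u$ is affine, and it agrees with an element of $\Gamma$ on
a nonempty open set.
\end{proof}

\begin{Lemma}\label{lifts}
Let finite groups $G$ and $H$ act smoothly and effectively on connected manifolds
$M$ and $N$. Let $f$ be a $C^r$ diffeomorphism between open subsets of $M/G$ and $N/H$.
\begin{enumerate}
\item Every $C^r$ lift of $f$ is a local diffeomorphism. Two such lifts on a
connected open set differ by a unique element of $H$.
\item If $u$ is a $C^r$ lift near $v$, there is an isomorphism of stabilizers
$\theta\colon G_v\to H_{u(v)}$ with $u\gamma=\theta(\gamma)u$ near $v$.
\item If $f$ maps all of $M/G$ onto $N/H$, and $M$ and $N$ are simply connected,
then $f$ lifts to a $C^r$ diffeomorphism $u\colon M\to N$, and $uGu\inv=H$.
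\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{identity} in coordinates in which a stabilizer acts linearly.
It shows that a $C^1$ lift of the identity map is locally an element of the group.
This element is unique, so it is constant on connected sets.

Let $u$ lift $f$ near $v$ and let $w$ lift $f\inv$ near $u(v)$. Then $wu\in G$, so
$Du(v)$ is injective. By symmetry $\dim M=\dim N$, and $u$ is a local
diffeomorphism. If $u_1$ and $u_2$ are two lifts, then locally $u_2u_1\inv$ lifts
the identity. This proves (1). For (2), apply (1) to $u$ and $u\gamma$; the same
argument for $u\inv$ gives the inverse of $\theta$.

By (1), the germs of lifts form a covering space of $M$. If $M$ is simply connected,
it has a section, which is a global lift $u$. Likewise $f\inv$ has a global lift $w$.
Since $wu\in G$ and $uw\in H$, the map $u$ is a diffeomorphism.
By (1), it conjugates $G$ onto $H$.
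\end{proof}

Recall the theorem of Bochner and Montgomery \cite{BM}, \cite[Section~5.2]{MZ}:
if a Lie group acts continuously on a manifold, and each element acts by a $C^r$
diffeomorphism, then the action map is $C^r$. Uniqueness of lifts allows us to
apply it to orbifolds.

\begin{Lemma}[Lifting of flows]\label{flows}
Let $\psi_t$, for $t\in\R^k$, be a continuous action on $\R^n/\Gamma$ by $C^r$
diffeomorphisms that are supported in a fixed compact set. Then it lifts to an action
$\tilde\psi_t$ on $\R^n$, by compactly supported maps that commute with $\Gamma$,
such that $(t,v)\mapsto\tilde\psi_t(v)$ is $C^r$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lifts}, each $\psi_t$ lifts to a diffeomorphism of $\R^n$. On each
component of the complement of a fixed large ball, this lift is an element of $\Gamma$.
So exactly one lift, $\tilde\psi_t$, is the identity outside the ball. (When $n=1$,
take the increasing lift.) By uniqueness, the maps $\tilde\psi_t$ form an action
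and commute with $\Gamma$. It remains to prove that this action is continuous.
By the group law it is enough to do so at $t=0$.

Let $\epsilon(t)$ be the largest distance by which $\psi_t$ moves a point of
$\R^n/\Gamma$. Then $\epsilon(t)\to0$ as $t\to0$. Suppose that $v$ has trivial stabilizer.
For $s\geq1$, the points of the orbit of $sv$ are at least $\delta$ apart,
for some $\delta>0$. If $\epsilon(t)<\delta/2$, there is a unique $\gamma\in\Gamma$ with
$|\tilde\psi_t(sv)-\gamma sv|\leq\epsilon(t)$. It is locally constant in $s$, and it is
the identity for large $s$. Hence $\tilde\psi_t(v)\to v$ as $t\to0$.

Now let $v_0$ be any point. Let $B$ be a ball centered at $v_0$, so small that any two
translates of the doubled ball $2B$ are equal or disjoint. For small $t$, the set
$\tilde\psi_t(B)$ is connected and lies in $\Gamma\cdot2B$. By the previous paragraph
it meets $2B$. So it lies in $2B$, and the action is continuous at $(0,v_0)$.
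\end{proof}

\section{Conjugacies of finite linear quotients}
\label{sec:conjugacies}

In this section $3\leq r\leq\infty$. Let $V$ and $V'$ be Euclidean spaces of dimension
$m\geq1$, and let $\Gamma\subset O(V)$ and $\Gamma'\subset O(V')$ be finite groups with no
nonzero fixed vectors. Norms and positive dilations make sense on the quotients.

\begin{Definition}\label{admissible}
A germ of a homeomorphism $h\colon(V/\Gamma,0)\to(V'/\Gamma',0)$ is \emph{admissible}
if the following conditions hold for $h$, and the corresponding conditions hold for $h\inv$.
\begin{enumerate}
\item[(a)] $h$ is $C^r$ on a punctured neighborhood of the origin.
\item[(b)] For every equivariant $C^r$ germ $f\colon(V,0)\to(V,0)$ with $Df(0)$
sufficiently close to $I$, the germ $hfh\inv$ is $C^r$.
\item[(c)] There is a $C^r$ map $(t,v')\mapsto\psi_t(v')\in V'$, defined near
$(0,0)\in\R\times V'$, such that $\psi_0=\id$ and each $\psi_t$ is equivariant and
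lifts $h\circ e^t\circ h\inv$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{norm}
If $h$ is admissible, there is a positive definite $\Gamma'$-invariant quadratic form $Q$
on $V'$ such that $|h\inv(v')|^2=Q(v')+o(|v'|^2)$.
\end{Lemma}

\begin{proof}
The germ $g(v')=\psi_{|v'|^2}(v')$ is equivariant and $C^r$, and $Dg(0)=I$.
By condition (b), the germ $h\inv gh$ has a $C^r$ lift $u$. By condition (c),
$$ u(v)\in e^{|h(v)|^2}\,\Gamma v .$$
So $Du(0)$ maps each vector into its orbit. By Lemma~\ref{identity}, we may choose $u$
so that $Du(0)=I$. If $v$ has trivial stabilizer, then $u(sv)$ is a multiple of $v$ for
all small $s>0$. Hence the quadratic and cubic Taylor terms of $u$ satisfy
$u_j(v)\wedge v=0$ identically. It follows that $u_j(v)=c_{j-1}(v)\,v$ for homogeneous
polynomials $c_1$ and $c_2$ of degrees $1$ and $2$. Taking norms, we get
$$ e^{|h(v)|^2}=1+c_1(v)+c_2(v)+o(|v|^2).$$
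The left side is at least $1$, so $c_1=0$ and $|h(v)|^2=c_2(v)+o(|v|^2)$.

The same argument for $h\inv$ gives the quadratic form $Q$, which is necessarily invariant.
It is positive definite because $|h(v)|\leq C|v|$ near the origin.
\end{proof}

We use Sternberg's theorem \cite{S} in the following case: a $C^r$ germ, $r\geq2$, whose
eigenvalues at a fixed point all have the same modulus $\lambda\in(0,1)$, is conjugate to its
derivative by a $C^r$ diffeomorphism that is tangent to the identity.

\begin{Lemma}\label{normal form}
Let $h$ be admissible. Replace the inner product on $V'$ by $Q$. After an equivariant $C^r$
change of coordinates near $0\in V'$, the germ $h$ extends to a homeomorphism
$V/\Gamma\to V'/\Gamma'$ that is a $C^r$ diffeomorphism away from the origin and satisfies
\begin{equation}\label{scaling}
 h(\lambda v)=\lambda R\,h(v)\qquad\text{and}\qquad|h(v)|=|v|.
\end{equation}
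Here $0<\lambda<1$, and $R\in O(V')$ commutes with $\Gamma'$.
\end{Lemma}

\begin{proof}
Fix a small $t<0$. Let $\lambda=e^t$, $\psi=\psi_t$, and $A=D\psi(0)$.
We have $|h\inv\psi(v')|=\lambda|h\inv(v')|$, so Lemma~\ref{norm} gives
$Q\circ A=\lambda^2Q$. Thus $A=\lambda R$, where $R$ is orthogonal and commutes with $\Gamma'$.

By Sternberg's theorem there is a $C^r$ germ $\sigma$ with $D\sigma(0)=I$ and
$\sigma\psi=A\sigma$. Because $\sigma\inv(w)=w+O(|w|^2)$, the maps
$A^{-j}\psi^j=A^{-j}\sigma\inv A^j\sigma$ converge pointwise to $\sigma$.
So $\sigma$ is equivariant. Replace $h$ by $\sigma h$. Then the first equation
of \eqref{scaling} holds near the origin, and we use it to extend $h$. Finally,
$$ |h\inv(v')|^2=\lambda^{-2j}\,|h\inv(\lambda^jR^jv')|^2\longrightarrow Q(v')
 \quad\text{as }j\to\infty. \qedhere $$
\end{proof}

Conditions (a) and (b) are not affected by this change of coordinates, and we will not
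need (c) again. In the next two lemmas, $h$ is any homeomorphism $V/\Gamma\to V'/\Gamma'$
that satisfies \eqref{scaling} and condition (b). For an invariant function $p$ on $V$,
write $p'=p\circ h\inv$.

\begin{Lemma}\label{leading term}
Let $p$ be a homogeneous invariant polynomial of degree $d$. If $p'=P+o(|v'|^d)$ at the
origin for some polynomial $P$, then $p'$ is a homogeneous polynomial of degree $d$.
\end{Lemma}

\begin{proof}
By \eqref{scaling}, $p'=O(|v'|^d)$, so $P$ has no terms of degree less than $d$.
Let $P_d$ be its part of degree $d$. Then
$$ p'(v')=\lambda^{-jd}\,p'(\lambda^jR^jv')=P_d(R^jv')+o(1)\quad\text{as }j\to\infty.$$
Because $R$ is orthogonal, $R^j\to I$ along a subsequence. So $p'=P_d$.
\end{proof}

\begin{Lemma}\label{derivatives}
Let $p$ be a homogeneous invariant polynomial of degree $d\geq1$ such that $p'$ is a polynomial.
Let $\xi\colon V\to V$ be an equivariant homogeneous polynomial map of degree $e$, with
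$1\leq e\leq r$, and let $q=\langle\nabla p,\xi\rangle$. Then $q'$ is a polynomial.
\end{Lemma}

\begin{proof}
Let $f=\id+\epsilon\xi$, with $\epsilon\neq0$ small, and let $g$ be a $C^r$ lift of $hfh\inv$
near the origin. Then $(p\circ f)'=p'\circ g$. By Lemma~\ref{leading term}, $p'$ is homogeneous
of degree $d$. The map $g$ vanishes at $0$ and is a polynomial up to an error $o(|v'|^e)$. Hence
\begin{equation}\label{expansion}
 (p\circ f)'=\text{polynomial}+o(|v'|^{d+e-1}).
\end{equation}
Note that $d+e-1$ is the degree of $q$.

If $e\geq2$, then $p\circ f=p+\epsilon q+O(|v|^{d+e})$. Since $h$ preserves norms,
\eqref{expansion} shows that Lemma~\ref{leading term} applies to $q$.

If $e=1$, then $p\circ f$ is homogeneous of degree $d$. By \eqref{expansion} and
Lemma~\ref{leading term}, $(p\circ f)'$ is a polynomial of degree $d$ for each small $\epsilon$.
Its derivative with respect to $\epsilon$ at $\epsilon=0$ is $q'$.
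\end{proof}

We can now prove the local form of our theorem.

\begin{Lemma}[Smoothness of conjugacies]\label{main lemma}
Suppose that $\Gamma$ has degree at most $r+1$. Then every admissible germ
$h\colon(V/\Gamma,0)\to(V'/\Gamma',0)$ is a $C^r$ diffeomorphism.
\end{Lemma}

\begin{proof}
Put $h$ in the form of Lemma~\ref{normal form}. We will show that it lifts to a linear isomorphism.

Let $p_1,\ldots,p_l$ be homogeneous generators of the invariant polynomials on $V$.
We can take their degrees $d_i$ to satisfy $2\leq d_i\leq r+1$. Apply Lemma~\ref{derivatives}
with $p=|v|^2$ and $\xi=\nabla p_i$. Here $p'=|v'|^2$ and $q=2d_ip_i$. So each $p_i'$ is a
polynomial, homogeneous of degree $d_i$. The functions $p_i'$ separate the $\Gamma'$-orbits,
because the $p_i$ separate the $\Gamma$-orbits. By \eqref{scaling} they are $R$-invariant.
Hence $R$ acts trivially on $V'/\Gamma'$, and $h$ commutes with the dilation by $\lambda$.

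We may therefore apply Lemma~\ref{derivatives} to $h\inv$, with the polynomial $p_j'$ and the map
$\nabla p_i'$. We find that
\begin{equation}\label{gram}
 \langle\nabla p_i',\nabla p_j'\rangle\circ h\ \text{ is a polynomial on $V$, for all $i$ and $j$.}
\end{equation}

Near each point $v\neq0$, choose a $C^r$ lift $u$ of $h$. Use $u$ to pull back the inner product
on the cotangent spaces of $V'$. By Lemma~\ref{lifts}, the result does not depend on the lift.
So we obtain a continuous field $M$ of positive definite matrices on $V\smallsetminus\{0\}$.
It satisfies $M(\lambda v)=M(v)$, so it is bounded. Since $p_i=p_i'\circ u$, the functions
$M(dp_i,dp_j)$ are the polynomials \eqref{gram}.

We claim that $M$ is constant. If $J$ is the Jacobian determinant of any $m$ of the $p_i$,
then $J^2M$ is polynomial, by Cramer's rule. Let $z\in V\otimes\C$ have trivial stabilizer.
Every covector at $z$ is the differential of a complex invariant polynomial: prescribe the
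$1$-jet of a polynomial along the orbit of $z$, and average. So one of the determinants $J$
is nonzero at $z$. Thus each entry of $M$ is a rational function whose reduced denominator
vanishes only on the complexified fixed spaces of nontrivial elements of $\Gamma$.
Such a denominator is a product of real linear forms. As $M$ is bounded on
$V\smallsetminus\{0\}$, no linear factor can occur. So $M$ is a bounded polynomial, which proves the claim.

A local lift $u$ is now an isometry between open subsets of two Euclidean spaces. So on a small ball
it agrees with an affine isomorphism $L$. The polynomial identities $|Lv|^2=|v|^2$ and
$p_i'\circ L=p_i$ hold on that ball, hence on all of $V$. The first shows that $L$ is linear.
The others show that $L$ lifts $h$ everywhere. Then $L\inv$ lifts $h\inv$.
\end{proof}

Some lower bound on $r$ is needed, even for a single reflection.

\begin{Example}\label{mirror}
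Let $X=\R/\{\pm1\}$ and $h[x]=[x^3]$. The increasing odd $C^1$ diffeomorphism germs at $0$ are the
maps $x\,w(|x|)$, where $w$ is positive and continuous, is $C^1$ for $s>0$, and satisfies
$s\,w'(s)\to0$ as $s\to0$. Conjugation by $h$ replaces $w(s)$ by $w(s^{1/3})^3$, and this is a
bijection of the set of such germs. So $h$ normalizes $\Diff^1(X)$, although it is not a
$C^1$ diffeomorphism.
\end{Example}

We do not know whether Lemma~\ref{main lemma} holds for $r=2$.

\section{The underlying space}
\label{sec:space}

In this section $1\leq r\leq\infty$. For the full diffeomorphism groups of compact orbifolds, the
following proposition is due to Borzellino and Brunsden \cite{BB}.

\begin{Proposition}\label{homeo}
Let $\calG\subset\Diff^r(X)$ and $\calH\subset\Diff^r(Y)$ be large subgroups. Suppose either that
$X$ and $Y$ are compact or that $\calG$ and $\calH$ are the full groups. Then every isomorphism
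$\Phi\colon\calG\to\calH$ has the form $\Phi(f)=hfh\inv$ for a unique homeomorphism $h\colon X\to Y$.
\end{Proposition}

We use Rubin's theorem \cite{Ru}; see \cite{BEM} for a short proof. Consider a group of homeomorphisms
of a locally compact Hausdorff space without isolated points. It is \emph{locally dense} if, for every
open set $U$ and every $z\in U$, the orbit of $z$ under the elements that are the identity outside $U$
is somewhere dense. The theorem says that an isomorphism between two locally dense groups is
conjugation by a unique homeomorphism.

\begin{proof}[Proof of Proposition \ref{homeo}]
The groups act faithfully on $X_\reg$ and $Y_\reg$, and by Lemma~\ref{translations} these actions are
locally dense. So $\Phi$ is conjugation by a unique homeomorphism $h\colon X_\reg\to Y_\reg$.
We will show that $h$ has a limit at every point $x\in X\smallsetminus X_\reg$. Then $h$ extends
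continuously to $X$. By symmetry so does $h\inv$, and the proposition follows by density.
Fix a chart $\R^n/\Gamma$ at $x$.

First, let $x_j\to x$ in $X_\reg$. We claim that $h(x_j)$ has a convergent subsequence. This is clear
if $Y$ is compact, so suppose that the groups are the full groups. If the claim fails, we may assume
that the points $h(x_j)$ have disjoint neighborhoods $U_j\subset Y_\reg$ that form a locally finite
family in $Y$. Choose $f_j\in\calG$, compactly supported in $h\inv(U_j)$, that fixes $x_j$ with
derivative $jI$. The product of all the $\Phi(f_j)$ belongs to $\calH$. Its preimage under $\Phi$
agrees with $f_j$ near $x_j$. So this preimage fixes $x$, and its lift at $x$ has unbounded derivative
near the origin, which is absurd.

Next, suppose that $x_j\to x$ and $x_j'\to x$ in $X_\reg$, and that $h(x_j)\to y$ and
$h(x_j')\to y'\neq y$. Let $f_t\in\calG$ be the flow of the vector field $\chi(w)w$ in the chart at $x$,
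and let $g_t=\Phi(f_t)$. We claim that there exist $\tau\neq0$ and $k\in\calH$ such that
\begin{equation}\label{cut}
 k=g_\tau\ \text{ near $y$}\qquad\text{and}\qquad k=\id\ \text{ near $y'$}.
\end{equation}
Fix a chart $\R^n/\Gamma'$ at $y$ whose image misses a neighborhood of $y'$. As $Y$ is second countable,
there is a chart $\R^n/\Gamma''$ that contains $g_t(y)$ for uncountably many $t$. For these $t$, lift the
germ of $g_t$ at $y$ to a germ $u_t$ at $0$. By Lemma~\ref{lifts}, $u_t$ is equivariant with respect to a
homomorphism $\Gamma'\to\Gamma''$, and uncountably many $t$ give the same homomorphism.
Among these we can find $s$, and a sequence $t_i\neq s$, such that the $1$-jets of $u_{t_i}$ at $0$
converge to that of $u_s$. For large $i$, the germ $u_s\inv u_{t_i}$ is defined, is $\Gamma'$-equivariant,
and lifts $g_{t_i-s}$. Its $1$-jet tends to that of the identity. So Lemma~\ref{germs} gives \eqref{cut},
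with $\tau=t_i-s$.

For large $j$, the diffeomorphism $\Phi\inv(k)$ agrees with $f_\tau$ near $x_j$ and with the identity
near $x_j'$. So it fixes $x$. Let $u$ be its lift near the origin. Taking limits along the two sequences
gives $|\det Du(0)|=e^{n\tau}$ and $|\det Du(0)|=1$, a contradiction.
\end{proof}

\section{Group isomorphisms as diffeomorphisms}
\label{sec:main}

\begin{Theorem}\label{main}
Let $X$ and $Y$ be orbifolds and let $3\leq r\leq\infty$. If $r$ is finite, assume that every
structure group of $X$ has degree at most $r+1$. Then every group isomorphism
$\Diff^r(X)\to\Diff^r(Y)$ is conjugation by a unique $C^r$ diffeomorphism $X\to Y$.

If $X$ and $Y$ are compact, the same is true of every isomorphism between large subgroups
of $\Diff^r(X)$ and $\Diff^r(Y)$.
\end{Theorem}

In particular, the group $\Diff^\infty(X)$ determines $X$, and all its automorphisms are inner.
For finite $r$, the hypothesis concerns only $X$, and it holds if the structure groups of $X$ have
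order at most $r+1$.

The theorem follows from Proposition~\ref{homeo} and the next proposition, by induction on the depth.

\begin{Proposition}\label{step}
Let $3\leq r\leq\infty$, and let $h\colon X\to Y$ be a homeomorphism that conjugates a large subgroup
of $\Diff^r(X)$ onto a large subgroup of $\Diff^r(Y)$.
\begin{enumerate}
\item $h$ preserves depth.
\item Let $x$ be a point whose structure group has degree at most $r+1$. If $h$ is a $C^r$
diffeomorphism near every point of smaller depth, then it is a $C^r$ diffeomorphism near $x$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of (1)]
By invariance of domain, $X$ and $Y$ have the same dimension. Choose charts $(F\oplus V)/\Gamma$ at
$x$ and $(F'\oplus V')/\Gamma'$ at $h(x)$, such that $h$ maps the first into the second.
The maps $\phi_a$ of Lemma~\ref{translations}, for $a\in F$, commute with $\Gamma$. They give an action
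of $F$ on $X$ by elementary diffeomorphisms. The conjugate action $h\phi_ah\inv$ is continuous and
consists of $C^r$ diffeomorphisms. By Lemma~\ref{flows}, it lifts to a $C^r$ action $\tilde\psi_a$
on $F'\oplus V'$ that commutes with $\Gamma'$.

The orbit map $a\mapsto\tilde\psi_a(0)$ takes its values in $F'$. It is injective near $0$,
because $h$ is injective, and it has constant rank, by the group law. So it is an immersion,
and $\dim F\leq\dim F'$. By symmetry the dimensions are equal.
\end{proof}

\begin{proof}[Proof of (2)]
We keep the above notation. The map $(a,v')\mapsto\tilde\psi_a(v')$, from $F\oplus V'$ to $F'\oplus V'$,
is $\Gamma'$-equivariant and has invertible derivative at the origin. Use it to define a new chart
at $h(x)$. In this chart, $h$ commutes with small translations along $F$. So near the origin
\begin{equation}\label{form}
 h(a,[v])=\big(a+\alpha[v],\,h_0[v]\big),
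\end{equation}
where $\alpha$ is continuous, $\alpha(0)=0$, and $h_0\colon(V/\Gamma,0)\to(V'/\Gamma',0)$ is a germ
of a homeomorphism. The inverse of $h$ has the same form. If $V=0$, we are done.

Otherwise, we check that $h_0$ is admissible. The points $(a,[v])$ with $v\neq0$ have smaller depth
than $x$. This gives condition (a) of Definition~\ref{admissible}.

Let $f$ be a germ as in condition (b). By Lemma~\ref{germs}, $\id_F\times f$ is the germ of an elementary
diffeomorphism. So its conjugate by $h$ is $C^r$. By \eqref{form}, this conjugate is
\begin{equation}\label{conjugate}
 (a,[v'])\longmapsto\Big(a+(\alpha\circ f-\alpha)\big(h_0\inv[v']\big),\ h_0fh_0\inv[v']\Big).
\end{equation}
Restricting a lift to $a=0$ and taking its second component, we obtain condition (b).

Now consider the flow of the vector field $(0,v)$ on $F\oplus V$, cut off by a radial function of small
support. Near the origin and for small $t$, it is $\id_F\times e^t$. Lift its conjugate by
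Lemma~\ref{flows}, restrict to $a=0$, and take the second component. This gives condition (c).
The same arguments apply to $h_0\inv$.

The $\Gamma$-invariant polynomials on $V$ are the restrictions of those on $F\oplus V$, so they are
generated in degree at most $r+1$. By Lemma~\ref{main lemma}, $h_0$ is a $C^r$ diffeomorphism.

It remains to show that $\alpha$ is $C^r$ as a function on $V$. Take for $f$ the dilation by a number
$\mu<1$ that is close to $1$. The first component of \eqref{conjugate} shows that
$\beta(v)=\alpha(\mu v)-\alpha(v)$ is $C^r$ near the origin. Also, $\beta(0)=0$. Because $\alpha$ is continuous,
$$ \alpha(v)=-\sum_{j\geq0}\beta(\mu^jv).$$
This series and its derivatives of each finite order up to $r$ converge uniformly near the origin.
So $\alpha$ is $C^r$. By \eqref{form}, $h$ is a $C^r$ diffeomorphism near $x$.
\end{proof}

\section{Cone points in finite differentiability}
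\label{sec:cone}

In this section $1\leq r<\infty$. Let $F$ be a Euclidean space, and let $\Z_p$ act on $F\times\C$ by
rotating the second factor. Define
$$ \eta\colon(F\times\C)/\Z_p\to(F\times\C)/\Z_q,\qquad
 [a,\rho e^{i\vartheta}]\mapsto[a,\rho e^{ip\vartheta/q}].$$
This is a homeomorphism, and it is a smooth diffeomorphism away from $F\times\{0\}$.

\begin{Lemma}\label{angle}
Let $p,q\geq r+2$. If $f$ is a $C^r$ diffeomorphism between open subsets of $(F\times\C)/\Z_p$,
then $\eta f\eta\inv$ is a $C^r$ diffeomorphism.
\end{Lemma}

\begin{proof}
It is enough to show that $\eta f\eta\inv$ is $C^r$ near a singular point $(a_0,0)$, because the same
argument applies to $f\inv$. Let $u=(u_1,u_2)$ be a lift of $f$ near that point. By Lemma~\ref{lifts},
$u\gamma=\theta(\gamma)u$ for an automorphism $\theta$ of $\Z_p$. Differentiating, we see that $\gamma$
and $\theta(\gamma)$ have the same eigenvalues, so $\theta$ is the identity or the inversion.
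Complex conjugation commutes with $\eta$. So we may assume that $u$ commutes with $\Z_p$.

For $a$ near $a_0$, let $P_a(b,z)$ be the Taylor polynomial of $u$ of degree $r$ at $(a,0)$.
It is equivariant. A monomial $z^k\bar z^l$ can occur in its first component only if $p$ divides $k-l$,
and in its second component only if $p$ divides $k-l-1$. Since $k+l\leq r\leq p-2$, these integers
must vanish. Thus
$$ P_a=(\varphi_a,\ z\,\omega_a),$$
where $\varphi_a$ and $\omega_a$ are polynomials in $b$ and $|z|^2$ that depend continuously on $a$.
The number $c=\omega_{a_0}(a_0,0)$ is nonzero, because $Du$ is invertible.

Say that a family of functions $E_a(b,z)$ has \emph{order $s$} if, for $0\leq j\leq r$, the $j$th
derivatives of $E_a$ with respect to $(b,z)$, evaluated at $(a,z)$, are $o(|z|^{s-j})$ as $z\to0$,
uniformly for $a$ near $a_0$. By Taylor's theorem, $u-P_a$ has order $r$. So if $w=u_2/z$, then
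$w-\omega_a$ has order $r-1$. Let $\Psi$ be a smooth branch, near $c$, of
$\rho e^{i\vartheta}\mapsto\rho e^{ip\vartheta/q}$. Then
$$ \Psi(w)-\Psi(\omega_a)=\Big(\int_0^1D\Psi\big(\omega_a+t(w-\omega_a)\big)\,dt\Big)(w-\omega_a).$$
The $j$th derivatives of the integral at $(a,z)$ are $O(|z|^{-j})$. So $\Psi(w)-\Psi(\omega_a)$ has order $r-1$.

Let $\iota$ denote a local branch of $\rho e^{i\vartheta}\mapsto\rho e^{iq\vartheta/p}$. For $z\neq0$, put
$$ u'(b,z)=\big(u_1(b,\iota z),\ z\,\Psi(w(b,\iota z))\big).$$
This does not depend on the branch, because $u_1$ and $w$ are $\Z_p$-invariant, and it lifts $\eta f\eta\inv$.
The $j$th derivatives of $\iota$ are $O(|z|^{1-j})$, so substituting $\iota z$ for $z$ preserves order.
This substitution does not change $\varphi_a$ or $\omega_a$. Hence $u'-P_a'$ has order $r$, where
$$ P_a'=(\varphi_a,\ z\,\Psi(\omega_a)).$$
The maps $P_a'$ are smooth near $(a_0,0)$, and their derivatives depend continuously on $a$.
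Therefore $u'$ and its derivatives up to order $r$ extend continuously across $F\times\{0\}$.
Integrating along segments that avoid this subspace, we see that the extension of $u'$ is $C^r$.
\end{proof}

For $n\geq2$, let $\Z_p$ act on $S^n\subset\R^{n-1}\times\C$ by rotating the second factor.
The orbifolds $S^n/\Z_p$, for $p\geq2$, have different structure groups, so no two of them are
$C^1$ diffeomorphic.

\begin{Theorem}\label{sharp}
Let $n\geq2$ and $1\leq r<\infty$. If $p,q\geq r+2$, then
$$\Diff^r(S^n/\Z_p)\cong\Diff^r(S^n/\Z_q).$$
If $r\geq3$ and $p\neq q$, then the condition $p,q\geq r+2$ is also necessary.
\end{Theorem}

\begin{proof}
The map $\eta$ for $F=\R^{n-1}$ restricts to a homeomorphism $S^n/\Z_p\to S^n/\Z_q$, which is a
diffeomorphism of the regular parts. Near a singular point, we get coordinates on the sphere by omitting
one of the coordinates of $\R^{n-1}$. In these coordinates the homeomorphism is the map $\eta$ for
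$F=\R^{n-2}$. By Lemma~\ref{angle}, applied to $\eta$ and to $\eta\inv$, it conjugates one group onto the other.

If $r\geq3$ and, say, $p\leq r+1$, then Theorem~\ref{main} applies to $X=S^n/\Z_p$. So an isomorphism
of the groups forces $p=q$.
\end{proof}

A compact orientable $2$-orbifold is a closed oriented surface with finitely many cone points.
Here we can say exactly what the group remembers.

\begin{Corollary}\label{surfaces}
Let $X$ and $Y$ be compact orientable $2$-orbifolds, and let $3\leq r<\infty$. Then
$\Diff^r(X)\cong\Diff^r(Y)$ if and only if $X$ and $Y$ have the same genus and some permutation of
$\{2,3,4,\ldots\}$ that fixes $2,\ldots,r+1$ carries the list of cone orders of $X$, with
multiplicities, to that of $Y$.
\end{Corollary}

\begin{proof}
Suppose that the groups are isomorphic, and let $h$ be the homeomorphism of Proposition~\ref{homeo}.
By Proposition~\ref{step}, applied to $h$ and to $h\inv$, it matches the cone points, and it preserves all
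orders that are at most $r+1$. Two cone points have the same order exactly when a diffeomorphism takes one
to the other. So $h$ induces a bijection between the two sets of orders, and this extends to the required
permutation.

Conversely, match the cone points according to the permutation. By the classification of surfaces, there is
a homeomorphism $h\colon X\to Y$ that is a diffeomorphism of the regular parts and that, in oriented charts
at matched cone points, is the appropriate map $\eta$. A diffeomorphism of $X$ takes each cone point to one
of the same order, and $h$ is given at both points by the same map $\eta$. By Lemma~\ref{angle}, $h$ conjugates
$\Diff^r(X)$ into $\Diff^r(Y)$. The same holds for $h\inv$.
\end{proof}

\begin{Example}
Consider the spheres with cone points of orders $(2,3,5)$, $(2,3,6)$, and $(2,3,7)$. For $r=3$, all three have
isomorphic groups of $C^r$ diffeomorphisms. For $r=4$, only the last two do. For $r\geq5$, no two do.
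\end{Example}

\section{Relation with finite group actions}
\label{sec:actions}

If a finite group $G$ acts smoothly on a manifold $M$, let $\Diff^\infty(M)^G$ denote the group of
diffeomorphisms that commute with the action.

\begin{Theorem}
Let finite groups $G$ and $H$ act smoothly and effectively on closed connected manifolds $M$ and $N$ of positive
dimension. Suppose that $\Diff^\infty(M)^G$ and $\Diff^\infty(N)^H$ are isomorphic as abstract groups.
Then the orbifolds $M/G$ and $N/H$ are diffeomorphic. If $M$ and $N$ are simply connected, then there is a
diffeomorphism $M\to N$ that conjugates $G$ onto $H$.
\end{Theorem}

\begin{proof}
Let $\calG$ be the image of $\Diff^\infty(M)^G$ in $\Diff^\infty(M/G)$. Each $x\in M$ has a neighborhood that is
$G_x$-equivariantly diffeomorphic to $\R^n$ and is disjoint from its translates by $G\smallsetminus G_x$.
As in the proof of Lemma~\ref{flows}, a compactly supported diffeomorphism of $\R^n/G_x$ has a compactly supported
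equivariant lift. This lift extends $G$-equivariantly to $M$. So $\calG$ is large.

A large group has trivial center: an element that moves a regular point does not commute with a nontrivial
elementary diffeomorphism supported near that point. By Lemma~\ref{lifts}, the kernel of
$\Diff^\infty(M)^G\to\calG$ is the center of $G$, which is central in $\Diff^\infty(M)^G$.
Hence $\calG$ is the quotient of $\Diff^\infty(M)^G$ by its center. The same holds for $N$.

The given isomorphism therefore induces an isomorphism of large subgroups. By Theorem~\ref{main},
$M/G$ and $N/H$ are diffeomorphic. The last assertion follows from Part (3) of Lemma~\ref{lifts}.
\end{proof}

\end{document}
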